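\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt,heightrounded]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\title[Sharp stability of the tumor patches]{Tumor growth with nutrients: convergence of the perimeters and sharp stability of the tumor patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a congested tumor patch as the diffusion coefficient $D$ of its nutrient tends to zero. Kim and Lelmi proved that the patch boundaries converge in Hausdorff distance if the limit flow is smooth, and conjectured that the perimeters converge too. We prove this conjecture. Without the smoothness assumption, we show that the boundaries converge at all but countably many times, and that the convergence is $C^{1,\gamma}$ near every regular point. For initial patches with an interior ball condition we find the sharp rate of convergence of the hitting times, through topological changes: it is $D$ for a smooth initial nutrient and $D^2$ for a constant one. If the constant exceeds one, the $D^2$ estimate is uniform in time.

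\medskip

\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 35R35 (primary), 35B25, 35B65, 35Q92.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the limit $D\to0$ in the following system on $\R^d\times(0,\infty)$:
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t\rho-\operatorname{div}(\rho\nabla p)=n\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\\
\partial_tn-D\Delta n=-\rho n.
\end{cases}
\end{equation}
Tumor cells of density $\rho$ multiply by consuming a nutrient $n$, and the pressure $p$ keeps them from overlapping; see \cite{PQV,MRS,JKT}. If $\rho$ starts as a characteristic function, it remains the characteristic function of an expanding set, the \emph{tumor patch}.

\medskip

Simulations with small $D>0$ show fingers growing on the patch \cite{MRS,KL}. For $D=0$, on the contrary, Jacobs, Kim and Tong \cite{JKT} found a comparison principle and a regularizing effect. Kim and Lelmi \cite[Theorem 2.1]{KL} connected the two regimes. Assuming that the boundary of the limit patch is uniformly $C^1$ after a time $\hat t$, they proved that the boundaries converge in Hausdorff distance at each $t>\hat t$. Their theorem gives no rate, and it allows small oscillations of the boundary. They conjectured that the perimeters converge in the same setting, and that for small $D$ fingers become significant only after a long time.

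\medskip

The later work known to us keeps the diffusion fixed. Collins, Jacobs and Kim \cite{CJK} proved that the time at which the patch reaches a point, the \emph{hitting time}, is locally H\"older continuous, and deduced partial regularity of the boundary. Collins, Kim and Munoz \cite{CKM} obtained Lipschitz continuity under an interior ball condition, for \eqref{eq:model} when $d\le3$, and described the singularities. Both papers use bounds on derivatives of the nutrient. Free boundary convergence in a different limit, the incompressible one, is studied in \cite{TZ}. The dependence of regular free boundaries on smooth data in the obstacle problem is studied in \cite{SS}.

\medskip

We improve the theorem of \cite{KL} in three directions. First, we remove the smoothness assumption and strengthen the convergence to that of the normals and of the perimeters. This proves the perimeter conjecture and excludes small oscillations near regular points. Second, we determine the rate. For a constant initial nutrient it is $D^2$, although the perturbation in \eqref{eq:model} is of order $D$. Third, we control long times. The two flows stay close up to times of order $\log(1/D)$, and for all time if the initial nutrient is a constant larger than one.

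\medskip

As in \cite{JKT,CJK,CKM}, we work with the time integral $w$ of the pressure, which solves an obstacle problem. The first result rests on the observation that a power $w^{1-\theta}$ is subharmonic near the free boundary and is thus a lower barrier for $p$. This gives a H\"older estimate for the hitting time which uses only upper and lower bounds on $n$, and so is uniform in $D$. The rates come from an exact identity, which for $D=0$ and constant nutrient reduces to the ``master dynamics'' of \cite{JKT}. It shows that diffusion inside the patch can be absorbed into the pressure. What remains is the nutrient drawn from outside the patch. This deficit has size $D$ and lasts for a time $D$ before the patch arrives, which explains the rate $D^2$.

\medskip

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} collects facts on weak solutions and on the obstacle problem. Section~\ref{sec:deficit} contains the identity just mentioned, and Section~\ref{sec:proofs} contains the proofs of the main results.

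\section{Main results}\label{sec:main}

We always take $D\in[0,1]$ and $\rho_0=\chi_{\Omega_0}$, and we assume:
\begin{equation}\tag{H}\label{H}
\Omega_0\text{ is bounded},\quad|\Omega_0|>0,\quad\rho_0\in BV(\R^d),\quad n_0\in BV_{loc}(\R^d),\quad0<\lambda\le n_0\le\Lambda.
\end{equation}

\textbf{Notation}. We write $f(t)=f(\cdot,t)$ and $s\wedge t=\min(s,t)$. The Hausdorff distance is $d_H$ and the perimeter is $\Per$. For the weak solution $(\rho_D,p_D,n_D)$ of \eqref{eq:model} with data $(\rho_0,n_0)$ we set
\[
w_D(t):=\int_0^tp_D(s)\,ds,\qquad\Omega_D(t):=\{w_D(t)>0\},\qquad\Gamma_D(t):=\partial\Omega_D(t).
\]
The hitting time is $T_D(x):=\inf\{t>0:w_D(x,t)>0\}\in[0,\infty]$, so that $\Omega_D(t)=\{T_D<t\}$. The subscript is omitted when $D=0$. For a.e.\ $t$ the pressure solves $-\Delta p_D=n_D>0$ in $\Omega_D(t)$ and vanishes a.e.\ outside. Thus $\Omega_D(t)$ is the set $\{p_D(t)>0\}$ of \cite{KL}, with a representative fixed for every $t$.

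A point of $\Gamma(t)\setminus\spt\rho_0$ is called \emph{regular} if $\R^d\setminus\Omega(t)$ has positive upper Lebesgue density there. A $C^1$ or Lipschitz domain is an open set, possibly disconnected, which is locally the epigraph of a function in that class.

\begin{theorem}[Convergence of the boundaries and of the perimeters]\label{thm:conv}
Assume \eqref{H}. There are $\gamma=\gamma(d)\in(0,1)$ and an at most countable set $\mathcal N\subset(0,\infty)$ such that the following holds as $D\to0$.
\begin{enumerate}[(i)]
\item For every $t\in(0,\infty)\setminus\mathcal N$ we have $d_H(\Gamma_D(t),\Gamma(t))\to0$.
\item For every $t>0$, each regular point of $\Gamma(t)$ is the center of a cylinder in which, for all small $D\ge0$, the set $\Omega_D(t)$ is the epigraph of a function $g_D$. Moreover $g_D\to g_0$ in $C^{1,\gamma}$.
\item For every $t\in(0,\infty)\setminus\mathcal N$ with $\HH(\Gamma(t)\cap\spt\rho_0)=0$ we have
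\[
\Per(\Omega_D(t))\to\Per(\Omega(t)).
\]
If $\Omega_0$ is a Lipschitz domain, then $\HH(\Gamma(t)\cap\spt\rho_0)=0$ for all $t>0$.
\item If $\Omega(t)$ is a $C^1$ domain for all $t\ge\hat t$, then for every $t>\hat t$ we have $t\notin\mathcal N$, $\Gamma(t)\cap\spt\rho_0=\emptyset$, and all points of $\Gamma(t)$ are regular.
\end{enumerate}
\end{theorem}

Item (iv) covers the setting of \cite[Theorem 2.1]{KL}. In that setting, therefore, the boundaries converge in $C^{1,\gamma}$ and the perimeters converge at every $t>\hat t$.

\medskip

Boundaries jump when a hole closes, so we measure the rate by the hitting times:
\[
E_D(\tau):=\sup_{x\in\R^d}|T_D(x)\wedge\tau-T(x)\wedge\tau|.
\]
The bound $E_D(\tau)\le\delta$ means that $\Omega(t-\delta)\subset\Omega_D(t)$ and $\Omega_D(t-\delta)\subset\Omega(t)$ for all $t\in(\delta,\tau]$. We use the interior ball condition
\begin{equation}\tag{IB}\label{IB}
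\Omega_0\text{ is a union of open balls of a fixed radius }r_0>0,
\end{equation}
and we put $\mu_D(\tau):=\sup_{t\le\tau}\|e^{tD\Delta}n_0-n_0\|_{L^\infty}$.

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume \eqref{H} and \eqref{IB}, and let $n_0$ be Lipschitz. There is $C=C(d,\lambda,\Lambda,r_0,\Lip n_0)$ such that for all $D\in(0,1]$ and $\tau\ge1$
\begin{equation}\label{eq:rate}
E_D(\tau)\le Ce^{C\tau}\big(D^2+\mu_D(\tau)\big).
\end{equation}
If all points of $\Gamma(t)$ are regular, then also $d_H(\Gamma_D(t),\Gamma(t))=O(D^2+\mu_D(t+1))$ as $D\to0$.
\end{theorem}

For fixed $\tau$ the rate is $\sqrt D$ in general, $D$ if $\Delta n_0$ is bounded, and $D^2$ if $n_0$ is constant. In all cases $E_D(c\log(1/D))\to0$ for some $c>0$. Estimate \eqref{eq:rate} requires no regularity of the limit flow.

\begin{theorem}[Stability for all times]\label{thm:global}
Assume \eqref{H} and \eqref{IB}, and let $n_0\equiv\bar n>1$. Then $T$ is finite, and there are $C,D_0>0$ such that
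\[
\sup_{x\in\R^d}|T_D(x)-T(x)|\le CD^2\qquad\text{for all }D\le D_0.
\]
\end{theorem}

The rates $D^2$ and $D$ are sharp. In fact $D^2$ cannot be improved for any initial patch.

\begin{proposition}[Lower bounds]\label{prop:sharp}
Assume \eqref{H} and fix $\tau>0$. There is $c>0$ such that the following holds for small $D$.
\begin{enumerate}[(i)]
\item If $n_0$ is constant, then $E_D(\tau)\ge cD^2$. If in addition all points of $\Gamma(\tau)$ are regular, then $d_H(\Gamma_D(\tau),\Gamma(\tau))\ge cD^2$.
\item If $n_0\in C^2\cap W^{2,\infty}$ and $\Delta n_0>0$ on $\overline{\Omega(\tau)}$, then $E_D(\tau)\ge cD$.
\end{enumerate}
\end{proposition}

\begin{remark}
Theorem~\ref{thm:global} fails for $\bar n<1$. In that case $|\Omega(t)|$ stays bounded, by \eqref{eq:mass} below, whereas $|\Omega_D(t)|\to\infty$ for $D>0$ by \cite[Proposition 8.2]{CKM}. We do not decide the case $\bar n=1$, and we do not consider cell death.
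\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solutions}
We use the notion of \cite[Definition 3.1]{KL}. On each interval $[0,\tau]$, a weak solution consists of nonnegative functions $\rho\in C_tL^1\cap L^\infty_tBV$, $p\in L^2_tH^1$ and $n\in L^\infty\cap L^\infty_tBV_{loc}$ with $\rho\le1$ and $p(1-\rho)=0$. They solve $\partial_t\rho-\Delta p=n\rho$ and the nutrient equation in the sense of distributions, with the given initial data. The next statement is contained in \cite[Theorem 2.2 and Section 3]{JKT} and \cite[Theorems 3.3, 4.1 and Lemma 5.2]{KL}.

\begin{theorem}\label{thm:known}
Under \eqref{H} there is a unique weak solution for each $D$. The density $\rho_D(t)$ is a characteristic function and is nondecreasing in $t$. For $t\le\tau$ it is supported in a ball independent of $D$. As $D\to0$, $\rho_D(t)\to\rho(t)$ in $L^1$ for every $t$, and $p_D\rightharpoonup p$ in $L^2(\R^d\times(0,\tau))$.
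\end{theorem}

The maximum principle gives $\lambda e^{-t}\le n_D\le\Lambda$. Integration in time and the monotonicity of $\rho_D$ give
\begin{equation}\label{eq:w}
\Delta w_D=\rho_D-\rho_0-\eta_D,\qquad w_D(1-\rho_D)=0,\qquad\eta_D(t):=\int_0^t\rho_Dn_D\,ds.
\end{equation}
In particular $w_D(t)\in W^{2,q}$ for all $q<\infty$. We recall two standard consequences of Harnack's inequality and of the maximum principle, for a continuous $v\ge0$. If $|\Delta v|\le K$ in $B_{2r}(x)$, then
\begin{equation}\label{eq:harnack}
\sup_{B_r(x)}v+r|\nabla v(x)|\le C_d\big(v(x)+Kr^2\big).
\end{equation}
If $\Delta v\ge\frac12$ in $B_r(x)\cap\{v>0\}$ and $x\in\overline{\{v>0\}}$, then
\begin{equation}\label{eq:nd}
\sup_{B_r(x)}v\ge\frac{r^2}{4d}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\tau\ge1$ and $0\le s<t\le\tau$. The following holds with constants independent of $D$.
\begin{enumerate}[(i)]
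\item $w_D$ is Lipschitz on $\R^d\times[0,\tau]$ and converges uniformly to $w$ as $D\to0$. Moreover $|\nabla w_D|^2\le Cw_D$.
\item $\rho_D(t)=\chi_{\Omega_D(t)}$ a.e. Up to null sets, $\{T_D=0\}=\Omega_0$ and $\{T_D=t\}=\emptyset$.
\item If $x\in\overline{\Omega_D(t)}$ and $\rho_0=0$ a.e.\ in $B_r(x)$, then $\sup_{B_r(x)}w_D(t)\ge c\,r^2/\tau^2$, with $c=c(d,\Lambda)$.
\item If $\rho_D(x_0+r\,\cdot,s)\to1$ in $L^1_{loc}$ of a half-space as $r\to0$, then $x_0\in\Omega_D(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient bound is \eqref{eq:harnack} with the optimal $r$. The function $f:=w_D(t)-w_D(s)\ge0$ is supported in a fixed ball and $-\Delta f\le\Lambda(t-s)$. Hence $f\le C(t-s)$. The weak convergence of $p_D$ and the Arzel\`a--Ascoli theorem give $w_D\to w$.

(ii) At a.e.\ point of $\{w_D(t)=0\}$ we have $\Delta w_D(t')=0$, and so $\rho_0+\eta_D(t')=\rho_D(t')\in\{0,1\}$, for $t'=t$ and all rational $t'<t$. By continuity in time, $\eta_D(t)=0$ there. Since $\eta_D(t)>0$ on $\Omega_0$, it follows that $\rho_D(t)=\rho_0=0$ there. The last two claims follow from $\rho_D\in C_tL^1$.

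(iii) Let $N=\lceil2\Lambda\tau\rceil$, $t_k=kt/N$ and $r_k=r-kr/(2N)$. Suppose that $\sup_{B_r(x)}w_D(t)<r^2/(16dN^2)$. If $\rho_D(t_k)=0$ a.e.\ in $B_{r_k}(x)$, then $\eta_D(t_{k+1})\le\frac12$ there, and \eqref{eq:nd} gives $w_D(t_{k+1})=0$ in $B_{r_{k+1}}(x)$. By induction $w_D(t)=0$ in $B_{r/2}(x)$, a contradiction.

(iv) With $f$ as above, $\Delta f$ is bounded and $-\Delta f\ge c>0$ on $\{\rho_D(s)=1\}$. If $f(x_0)=0$, then by \eqref{eq:harnack} a subsequence of $r^{-2}f(x_0+r\,\cdot)$ converges locally uniformly to some $f_\infty\ge0$. This limit satisfies $-\Delta f_\infty\ge c$ in a half-space $\{x\cdot e>0\}$, $|e|=1$. Comparison with a paraboloid in $B_k(ke)$ gives $f_\infty(e)\ge c(2k-1)/(2d)$ for all $k$, which is impossible.
\end{proof}

\subsection{The classical obstacle problem}
For a unit vector $e$ let $h_e(x):=\frac12(x\cdot e)_+^2$. We need the following results of Caffarelli \cite{C77,C98}; see also \cite{PSU,W}. Item (ii) is the $C^{1,\gamma}$ regularity of flat free boundaries combined with boundary Schauder estimates.

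\begin{theorem}\label{thm:caff}
Consider nonnegative solutions of $\Delta v=\chi_{\{v>0\}}$.
\begin{enumerate}[(i)]
\item A nonzero $2$-homogeneous solution in $\R^d$ is either some $h_e$ or a quadratic form $q\ge0$ with $\Delta q=1$.
\item There are dimensional constants $\delta_0,\gamma_0\in(0,1)$ and $C_0$ with the following property. If $v$ is a solution in $B_1$ and $\|v-h_e\|_{L^\infty(B_1)}\le\delta_0$, then for each $y\in\partial\{v>0\}\cap B_{1/4}$ there is a unit vector $e'$ with $|v(x)-h_{e'}(x-y)|\le C_0|x-y|^{2+\gamma_0}$ in $B_{1/2}$.
\end{enumerate}
\end{theorem}

\section{The nutrient deficit}\label{sec:deficit}

Let $m(t):=e^{tD\Delta}n_0$ be the nutrient that would be present without the tumor. We define the deficit and its time integral by
\[
u:=m-n_D\ge0,\qquad U(t):=\int_0^tu(s)\,ds.
\]
Then $\partial_tu-D\Delta u=\rho_Dn_D$ and $u(0)=0$. For a parameter $a\ge-1$ we write $I_af(t):=\int_0^te^{a(t-s)}f(s)\,ds$ and
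\[
z_D:=w_D+(1+a)I_aw_D,\qquad Y:=D\,I_aU,\qquad\nu:=I_a\big((1-\rho_D)u\big).
\]
Note that $z_D\ge w_D$, $\{z_D(t)>0\}=\Omega_D(t)$ and $Y,\nu\ge0$. For $D=0$ we have $n=n_0e^{-(t-T)_+}$, and both $Y$ and $\nu$ vanish. In general, for a.e.\ $x$,
\begin{equation}\label{eq:nu}
\nu(x,t)=e^{a(t-S)}I_au(x,S),\qquad S=T_D(x)\wedge t.
\end{equation}

\begin{lemma}\label{lem:identity}
For every $t>0$,
\begin{equation}\label{eq:identity}
\Delta(z_D-Y)=\rho_D-(e^{at}+I_a1)\rho_0-I_a\big((m-1-a)\rho_D\big)-\nu,
\end{equation}
and for a.e.\ $t>0$,
\begin{equation}\label{eq:mass}
\frac d{dt}|\Omega_D(t)|=\int(m-1)\rho_D\,dx+|\Omega_0|+\int(1-\rho_D)u\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the equation for $u$ in time gives $u-D\Delta U=\eta_D$. By \eqref{eq:w}, $u=\rho_D-\rho_0-\Delta(w_D-DU)$. Inserting this in $\rho_Dn_D=m\rho_D-u+(1-\rho_D)u$, we obtain
\[
\partial_t\rho_D-\Delta(p_D+w_D-DU)=(m-1)\rho_D+\rho_0+(1-\rho_D)u.
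\]
Integration in space gives \eqref{eq:mass}. To get \eqref{eq:identity}, apply $I_a$ and use $I_a\partial_t\rho_D=\rho_D-e^{at}\rho_0+aI_a\rho_D$ and $I_ap_D=w_D+aI_aw_D$.
\end{proof}

The next lemma bounds the deficit ahead of the limit patch.

\begin{lemma}\label{lem:ahead}
Let $D,\ell>0$ with $64a\ell^2D\le1$, let $\delta,\delta'\in[0,1]$, and let $0<s\le t$. Suppose that $E_D(t)\le\delta$, that $s\le T(x)+\delta'$, and that $T(x)\wedge t-T(y)\wedge t\le\ell|x-y|$ for all $y$. Then, with $\beta:=\delta+\delta'+\ell^2D$ and $C=C(d,\Lambda,a)$,
\[
u(x,s)\le C\beta,\qquad I_au(x,s)\le C\beta^2,\qquad Y(x,s)\le CD\beta^3.
\]
More precisely, with $P(\sigma):=\exp\big(-\dist(x,\Omega_D(s-\sigma))^2/(8D\sigma)\big)$,
\begin{equation}\label{eq:refined}
I_au(x,s)\le C\int_0^{s\wedge2(\delta+\delta')}\sigma P(\sigma)\,d\sigma+C\ell^4D^2.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\sigma'\le\sigma<s$ the Gaussian tail bound gives $e^{\sigma'D\Delta}\rho_D(s-\sigma)(x)\le2^{d/2}P(\sigma)$. By the formulas of Duhamel and Fubini, the values of $u$, $I_au$ and $I_aU$ at $(x,s)$ are therefore at most
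\[
2^{d/2}\Lambda\int_0^s\sigma^ke^{a_+\sigma}P(\sigma)\,d\sigma,\qquad k=0,1,2\text{ respectively}.
\]
If $y\in\Omega_D(s-\sigma)$, then $T(y)\wedge t<s-\sigma+\delta$, while $T(x)\wedge t\ge s-\delta'$. Hence $\ell|x-y|\ge\sigma-\delta-\delta'$. For $\sigma\ge2(\delta+\delta')$ we obtain $e^{a_+\sigma}P(\sigma)\le\exp(-\sigma/(64\ell^2D))$. The claims follow by splitting the integrals at $2(\delta+\delta')$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Hausdorff convergence}
Let $\mathcal N_1$ be the set of times $t>0$ for which some open ball $B$ satisfies $|B\setminus\Omega(t)|=0$ and $B\not\subset\Omega(t)$. The ball can be taken with rational center and radius. By Lemma~\ref{lem:basic}(iv) it lies in $\Omega(t')$ for every $t'>t$. Each such ball therefore accounts for at most one time, and $\mathcal N_1$ is at most countable.

\begin{proposition}\label{prop:haus}
Let $t>0$. If $(D_j,t_j)\to(0,t)$, $x_j\in\Gamma_{D_j}(t_j)$ and $x_j\to x$, then $x\in\Gamma(t)$. If $t\notin\mathcal N_1$, then $d_H(\Gamma_D(t),\Gamma(t))\to0$.
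\end{proposition}

\begin{proof}
Uniform convergence gives $w(x,t)=0$. If $x\notin\overline{\Omega(t)}$, then $w(t)$ and $\rho_0$ vanish in a ball around $x$. This contradicts Lemma~\ref{lem:basic}(iii) at $x_j$ for large $j$. So $x\in\Gamma(t)$.

Now let $t\notin\mathcal N_1$, and let $B$ be an open ball meeting $\Gamma(t)$. Both $B\cap\Omega(t)$ and $B\setminus\Omega(t)$ have positive measure. By $L^1$ convergence the same is true for $\Omega_D(t)$ when $D$ is small, so $B$ meets $\Gamma_D(t)$. The two facts and compactness prove the second claim.
\end{proof}

\subsection{Regularity estimates uniform in $D$}
We begin with the hitting time. In contrast with \cite{CJK,CKM}, the estimate involves no derivative of the nutrient.

\begin{lemma}\label{lem:holder}
There are dimensional constants $\alpha\in(0,1)$ and $C$ with the following property. Let $0\le t_1<t\le t_1+\frac1{2\Lambda}$. Suppose that $w_D(x_0,t)=0$, that $\rho_D(t_1)=0$ a.e.\ in $B_{4R}(x_0)$, and that $n_D\ge\lambda'>0$ a.e.\ in $B_{4R}(x_0)\times(t_1,t)$. Then
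\[
(t-T_D(x))_+\le\frac C{\lambda'}\Big(\frac{|x-x_0|}R\Big)^\alpha\qquad\text{for }x\in B_R(x_0).
\]
\end{lemma}

\begin{proof}
For $s\in(t_1,t]$ we have $\frac12\chi_{\Omega_D(s)}\le\Delta w_D(s)\le1$ in $B_{4R}(x_0)$, and $w_D(x_0,s)=0$. By \eqref{eq:harnack} there is a dimensional $K\ge2$ such that
\begin{equation}\label{eq:K}
w_D(y,s)\le K|y-x_0|^2,\qquad|\nabla w_D(y,s)|^2\le Kw_D(y,s)\qquad\text{for }y\in B_{2R}(x_0).
\end{equation}
Set $\theta=1/(2K)$. In $\Omega_D(s)\cap B_{2R}(x_0)$ we have
\[
\Delta\big(w_D^{1-\theta}\big)=(1-\theta)w_D^{-\theta}\Big(\Delta w_D-\theta\frac{|\nabla w_D|^2}{w_D}\Big)\ge0.
\]
Fix $x\in B_R(x_0)$ and $T_D(x)<s<s'<t$; note that $T_D(x)\ge t_1$. Put $G=\Omega_D(s)\cap B_R(x)$ and $A=(4K)^{1-\theta}R^{-2\theta}$. The function
\[
v(y):=\frac{\lambda'}{2dA}\big(w_D(y,s)^{1-\theta}-A|y-x|^2\big)
\]
satisfies $v\le0$ on $\partial G$ and $-\Delta v\le\lambda'$ in $G$. The quotient $q=(w_D(s')-w_D(s))/(s'-s)$ is nonnegative, and $-\Delta q\ge\lambda'$ in $G$ by \eqref{eq:w}. Hence $q(x)\ge v(x)$. Letting $s'\downarrow s$, we find $\partial_s\big(w_D(x,s)^\theta\big)\ge c\lambda'R^{2\theta}$ for a.e.\ $s\in(T_D(x),t)$. We integrate in $s$ and use \eqref{eq:K} to obtain the claim with $\alpha=2\theta$.
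\end{proof}

Since $n_D$ is only known to be bounded, this controls $\eta_D$ at free boundary points but not elsewhere. We therefore need the regularity theory in a pointwise form. Estimates of this kind are due to Monneau \cite{M09}. We give a short proof, using the comparison method of Blank \cite{B} and the monotonicity formulas of Weiss \cite{W} and Monneau \cite{M03}.

\begin{lemma}\label{lem:pointwise}
Let $v\ge0$ solve $\Delta v=(1-f)\chi_{\{v>0\}}$ in $B_R$, where $0\in\partial\{v>0\}$ and $0\le f\le K|x|^\alpha$. Put $v_r=r^{-2}v(r\,\cdot)$ and $b(r)=\min_{|e|=1}\|v_r-h_e\|_{L^\infty(B_1)}$. There are $\gamma_1=\gamma_1(d,\alpha)>0$ and $r_1=r_1(d,\alpha,K,R)>0$ such that:
\begin{enumerate}[(i)]
\item If $b(r)\le\delta_0/2$ for some $r\le r_1$, then $|v-h_e|\le C|x|^{2+\gamma_1}$ in $B_r$ for some $e$, with $C=C(d,\alpha,K,r)$.
\item Otherwise $v_r$ converges locally uniformly, as $r\to0$, to a quadratic form $q\ge0$ with $\Delta q=1$.
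\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma=\sigma(r):=Kr^\alpha$, which is small for $r\le r_1$. Let $\bar v$ solve the classical obstacle problem in $B_1$ with boundary values $v_r$. The maximum principle on $\{\bar v>v_r\}$ and on $\{v_r>\bar v\}$ gives $\bar v\le v_r\le\bar v+\sigma$. So $\bar v(0)=0$, and by \eqref{eq:nd} for $v_r$ the function $\bar v$ has a free boundary point $y$ with $|y|\le C\sqrt\sigma$. Theorem~\ref{thm:caff}(ii) applies to $\bar v$ at $y$. For $\sigma^{1/4}\le\kappa\le\frac14$ it gives, in $B_\kappa$,
\[
|v_r-h_{e'}|\le\sigma+C\kappa^{2+\gamma_0}+C\kappa\sqrt\sigma\le C_1\kappa^{2+\gamma_0}.
\]
Thus $b(\kappa r)\le C_1\kappa^{\gamma_0}$ in this range of $\kappa$.

Fix $\kappa_0\le\frac14$ with $C_1\kappa_0^{\gamma_0}\le\delta_0/2$, and take $r_1$ with $\sigma(r_1)^{1/4}\le\kappa_0$. By induction $b(\varrho_k)\le\delta_0/2$ for all $\varrho_k=\kappa_0^kr$. Given a small $s$, let $k$ be the least index with $\sigma(\varrho_k)^{1/4}\varrho_k\le s$. Then $s/\varrho_k\le Cs^{\alpha/(4+\alpha)}$. The previous estimate at scale $\varrho_k$ gives $b(s)\le Cs^{\gamma_1}$, with $\gamma_1=\alpha\gamma_0/(4+\alpha)$. The optimal directions at scales $s$ and $s/2$ then differ by at most $Cs^{\gamma_1}$, and (i) follows by summing over dyadic scales.

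(ii) By \eqref{eq:harnack}, $v\le C|x|^2$ and $|\nabla v|\le C|x|$ near $0$. Differentiating the function $W(r):=\int_{B_1}(|\nabla v_r|^2+2v_r)-2\int_{\partial B_1}v_r^2$, we get
\[
W'(r)=\frac2r\int_{\partial B_1}(x\cdot\nabla v_r-2v_r)^2+O(r^{\alpha-1}).
\]
So $W(0+)$ exists, $W(r)\ge W(0+)-Cr^\alpha$, and every blow-up is $2$-homogeneous. Blow-ups are nonzero by \eqref{eq:nd}. By Theorem~\ref{thm:caff}(i) and our assumption they are quadratic forms. Let $q$ be one of them. We have $(v_r-q)\Delta(v_r-q)\ge q\chi_{\{v_r=0\}}-Cr^\alpha$ in $B_1$, and hence
\[
\frac d{dr}\int_{\partial B_1}(v_r-q)^2=\frac2r\big(W(r)-W(0+)\big)+\frac2r\int_{B_1}(v_r-q)\Delta(v_r-q)\ge-Cr^{\alpha-1}.
\]
Thus $\int_{\partial B_1}(v_r-q)^2$ has a limit as $r\to0$. The limit is zero along a subsequence, so $q$ is the only blow-up.
\end{proof}

Let $\Sigma(t)$ be the set of points of $\Gamma(t)\setminus\spt\rho_0$ that are not regular.

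\begin{proposition}\label{prop:local}
Let $t>0$ and $x_0\in\Gamma(t)\setminus\spt\rho_0$. Then $T(x_0)=t$, and the following holds.
\begin{enumerate}[(i)]
\item If $x_0$ is regular, there is a cylinder centered at $x_0$ in which, for all $(D,s)$ near $(0,t)$, the set $\Omega_D(s)$ is the epigraph of a function $g_{D,s}$. These functions are bounded in $C^{1,\gamma_1/2}$. Moreover $w_D(s)\ge c\dist(\cdot,\Gamma_D(s))^2$ on the part of $\Omega_D(s)$ in the cylinder.
\item If $x_0\in\Sigma(t)$, then $r^{-2}w(x_0+r\,\cdot,t)$ converges locally uniformly to a quadratic form $q_{x_0}\ge0$ with $\Delta q_{x_0}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1. Let $t_*=\lim_{r\to0}\inf_{B_r(x_0)}T$, so that $t_*\le t\le T(x_0)$. Put $t_1=(t_*-\frac1{4\Lambda})_+$. For small $R$ we have $\rho(t_1)=0$ a.e.\ in $B_{16R}(x_0)$. If $T(x_0)>t_*$, Lemma~\ref{lem:holder} at a time $t'$ slightly larger than $t_*$ gives $t_*\ge t'$, which is absurd. Hence $T(x_0)=t_*=t$.

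By Lemma~\ref{lem:basic}(i) and (iii), $\rho_D(t_1)=0$ a.e.\ in $B_{8R}(x_0)$ for small $D$. So Lemma~\ref{lem:holder} applies at every $y\in\Gamma_D(s)\cap B_R(x_0)$, for $(D,s)$ near $(0,t)$. It gives
\[
0\le\eta_D(x,s)\le\Lambda(s-T_D(x))_+\le K|x-y|^\alpha\qquad\text{a.e.\ in }B_R(y),
\]
with $K$ independent of $D$, $s$ and $y$. Thus $w_D(y+\cdot,s)$ satisfies the hypotheses of Lemma~\ref{lem:pointwise}, with uniform constants.

Step 2. Suppose that alternative (i) of Lemma~\ref{lem:pointwise} holds for $w(x_0+\cdot,t)$, with direction $e$. Then $b(r)\le\delta_0/4$ at some fixed $r\le r_1$. By Lemma~\ref{lem:basic}(i), $b(r)\le\delta_0/2$ for $w_D(y+\cdot,s)$ whenever $y\in\Gamma_D(s)$ and $(D,s,y)$ is near $(0,t,x_0)$. Therefore
\begin{equation}\label{eq:expansion}
|w_D(x,s)-h_{e(y)}(x-y)|\le C|x-y|^{2+\gamma_1}\qquad\text{in }B_r(y),
\end{equation}
with a uniform $C$. Comparing \eqref{eq:expansion} with the expansion at $x_0$ shows that $e(y)\to e$ as $(D,s,y)\to(0,t,x_0)$. By \eqref{eq:expansion} and \eqref{eq:nd}, a point $x$ near $y$ belongs to $\Omega_D(s)$ if $(x-y)\cdot e(y)>C|x-y|^{1+\gamma_1/2}$, and does not if $(x-y)\cdot e(y)<-C|x-y|^{1+\gamma_1/2}$.

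In particular $x_0$ is regular. Every ball around $x_0$ then meets $\Gamma_D(s)$ for $(D,s)$ near $(0,t)$, by uniform convergence and \eqref{eq:nd}. The two inclusions show that, in a small cylinder with axis $e$, the set $\Omega_D(s)$ is an epigraph with a uniform $C^{1,\gamma_1/2}$ bound. The lower bound on $w_D$ is \eqref{eq:expansion} at the nearest boundary point.

If alternative (ii) holds instead, then $\R^d\setminus\Omega(t)$ has density zero at $x_0$, because the limit form is positive a.e. So this alternative occurs exactly when $x_0\in\Sigma(t)$.
\end{proof}

\subsection{Convergence of the perimeters: Proof of Theorem~\ref{thm:conv}}
We first show that the singular set is negligible at most times. A related covering, for fixed diffusion, appears in \cite{CJK}.

\begin{lemma}\label{lem:N2}
The set $\mathcal N_2:=\{t>0:\HH(\Sigma(t))>0\}$ is at most countable.
\end{lemma}

\begin{proof}
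The sets $\Sigma(t)$ are Borel, and they are disjoint because $T=t$ on $\Sigma(t)$. So it is enough to cover $\Sigma=\bigcup_t\Sigma(t)$ by countably many Lipschitz graphs. For a unit vector $e$ and $k\ge2$ let
\[
\mathcal C_{e,k}:=\{y:0<|y|<1/k,\ |y\cdot e|>(1-1/k)|y|\},
\]
and let $\Sigma_{e,k}$ be the set of $x\in\Sigma$ with $x+\mathcal C_{e,k}\subset\Omega(T(x))$. By Proposition~\ref{prop:local}(ii), countably many of these sets cover $\Sigma$. Let $x,x'\in\Sigma_{e,k}$, say with $T(x)\le T(x')$. Then $x'\notin\Omega(T(x))$, so $x'-x\notin\mathcal C_{e,k}$. As $\mathcal C_{e,k}$ is symmetric, $\Sigma_{e,k}$ is locally contained in a Lipschitz graph.
\end{proof}

The next lemma prevents the perimeters from concentrating on small sets. It is a local version of the $BV$ estimates of \cite{JKT}.

\begin{lemma}\label{lem:BV}
For each $t>0$ there is $C$ such that, for all nonnegative $\zeta\in C_c^\infty(\R^d)$,
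\[
\limsup_{D\to0}\int\zeta\,d|\nabla\rho_D(t)|\le C\int\zeta\,d\big(|\nabla\rho_0|+|\nabla n_0|\big)+C\int(\Delta\zeta)_+\sqrt{w(t)}\,dx.
\]
\end{lemma}

\begin{proof}
Write $[f]=|f(\cdot+h)-f|$, and let $v=w_D(\cdot+h,s)-w_D(s)$ for $s\le t$. Where $v\ne0$, the difference $\rho_D(\cdot+h,s)-\rho_D(s)$ is zero or has the sign of $v$. Where $v=0$, we have $\Delta v=0$ a.e. Kato's inequality and \eqref{eq:w} therefore give
\[
[\rho_D(s)]\le\Delta[w_D(s)]+[\rho_0]+\int_0^s\big(\Lambda[\rho_D]+[n_D]\big)\,ds'.
\]
Kato's inequality for the nutrient gives $\partial_s[n_D]\le D\Delta[n_D]+\Lambda[\rho_D]$. Duhamel's formula shows that $|\nabla n_D(s)|\le C(Ds)^{-1/2}$, and Lemma~\ref{lem:basic}(i) that $[w_D(s)]\le C|h|(\sqrt{w_D(t)}+|h|)$. Hence $X(s):=\int\zeta\,([\rho_D(s)]+[n_D(s)])$ satisfies
\[
X(s)\le X(0)+C\int_0^sX\,ds'+C|h|\int(\Delta\zeta)_+\big(\sqrt{w_D(t)}+|h|\big)\,dx+C_\zeta\sqrt D\,|h|.
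\]
We apply Gronwall's inequality, divide by $|h|$, let $h\to0$ along each coordinate axis, and finally let $D\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Take $\mathcal N=\mathcal N_1\cup\mathcal N_2$ and $\gamma=\gamma_1/4$. Item (i) is Proposition~\ref{prop:haus}. The functions in Proposition~\ref{prop:local}(i) converge uniformly by the first part of Proposition~\ref{prop:haus}, and interpolation gives (ii).

For (iii), let $K$ be the set of non-regular points of $\Gamma(t)$, including those in $\spt\rho_0$. It is compact by Proposition~\ref{prop:local}(i), and $\HH(K)=0$. Given $\eps>0$, cover $K$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in K$, $r_i\le\eps$ and $\sum r_i^{d-1}\le\eps$. Call their union $G$. Take cut-off functions $\chi_{B_{r_i}(x_i)}\le\zeta_i\le\chi_{B_{2r_i}(x_i)}$ with $|\Delta\zeta_i|\le Cr_i^{-2}$, and put $\zeta=1-\exp(-\sum\zeta_i)$. Then $\zeta\le1$, $\zeta\ge\frac12$ on $G$, and $\Delta\zeta\le\sum|\Delta\zeta_i|$. Since $\sqrt{w(t)}\le Cr_i$ on $B_{2r_i}(x_i)$, Lemma~\ref{lem:BV} gives
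\[
\limsup_{D\to0}|\nabla\rho_D(t)|(G)\le C\big(|\nabla\rho_0|+|\nabla n_0|\big)\big(\{\dist(\cdot,K)\le2\eps\}\big)+C\eps.
\]
The right-hand side tends to zero with $\eps$, because derivatives of $BV$ functions do not charge $\HH$-null sets.

The compact set $\Gamma(t)\setminus G$ is covered by finitely many cylinders as in (ii). By Proposition~\ref{prop:haus}, for small $D$ the set $\Gamma_D(t)$ lies in any given neighborhood of $\Gamma(t)$. Using a partition of unity and letting $\eps\to0$, we get $\limsup\Per(\Omega_D(t))\le\Per(\Omega(t))$. Lower semicontinuity gives the opposite inequality. If $\Omega_0$ is a Lipschitz domain, Lemma~\ref{lem:basic}(iv) with $s=0$ applies at its interior points and, by Rademacher's theorem, at $\HH$-a.e.\ boundary point. This completes (iii).

For (iv), pick $s\in(\hat t,t)$. Lemma~\ref{lem:basic}(iv) gives $\spt\rho_0\subset\overline{\Omega(s)}\subset\Omega(t)$. The complement of $\Omega(t)$ has density $\frac12$ at each point of $\Gamma(t)$. Hence all these points are regular and $t\notin\mathcal N_1\cup\mathcal N_2$.
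\end{proof}

\subsection{The rate on bounded time intervals: Proof of Theorem~\ref{thm:rate}}
In this subsection we fix $\tau\ge1$. All constants $C$, $L$ and $1/c$ are bounded by $C_*e^{C_*\tau}$, with $C_*$ depending only on $d,\lambda,\Lambda,r_0$ and $\Lip n_0$. The last step of the proof is the only exception. We abbreviate $\mu=\mu_D(\tau)$.

Let $\psi(\sigma)=1-e^{-\sigma_+}$. For a measurable $S:\R^d\to[0,\infty]$ define
\[
F_S(t):=\chi_{\{0<S<t\}}-n_0\,\psi(t-S).
\]
We use Section~\ref{sec:deficit} with $a=-1$, and we set $\tilde w:=w_D-Y$. Identity \eqref{eq:identity} gives
\begin{equation}\label{eq:approx}
\Delta w(t)=F_T(t)\quad\text{for }t>0,\qquad|\Delta\tilde w(t)-F_{T_D}(t)|\le\mu+\nu\quad\text{for }0<t\le\tau.
\end{equation}
The next lemma says that errors in these equations are compensated by a small change of the time variable.

\begin{lemma}\label{lem:slack}
Let $A=2e^{\tau+1}(1+1/\lambda)$, let $\eps>0$ with $A\eps(1+\tau)\le1$, and let $\varphi(t)=t+A\eps(1+t)$. Let $S,\bar S:\R^d\to[0,\infty]$ be measurable, with $\bar S=0$ a.e.\ on $\{S=0\}$. The function
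\[
\xi(t):=\sup_{\R^d}\big(\bar S\wedge\varphi(t)-\varphi(S\wedge t)\big)_+
\]
is continuous and nondecreasing, and $\xi(0)=0$. If $t\le\tau$ and $\xi(t)\le\eps/(2\Lambda)$, then
\[
F_S(t)\ge(1-\eps)F_{\bar S}(\varphi(t))+\eps/2\qquad\text{a.e.\ in }\{S<t\}.
\]
\end{lemma}

\begin{proof}
The properties of $\xi$ are immediate. Note that $\eps\le\frac12$. For $0\le b\le\bar b\le\tau+1$,
\[
(1-\eps)\psi(\bar b)-\psi(b)\ge\tfrac12e^{-\tau-1}(\bar b-b)-\eps b.
\]
Where $0<S<t$, take $b=t-S$ and $\bar b=\varphi(t)-\varphi(S)=(1+A\eps)b$. The right-hand side is nonnegative, and $\psi(\varphi(t)-\bar S)\ge\psi(\bar b)-\xi(t)$. Hence $F_S(t)-(1-\eps)F_{\bar S}(\varphi(t))\ge\eps-\Lambda\xi(t)$. Where $S=\bar S=0$, take $b=t$ and $\bar b=\varphi(t)$. The right-hand side is then at least $\eps/\lambda$, so the difference is at least $\eps$.
\end{proof}

We next show that the limit flow advances at a definite speed. We compare translates of the solution with a time-rescaled copy, starting from radial barriers. This is also the strategy of \cite[Theorem 1.1]{CKM}.

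\begin{lemma}\label{lem:lip}
There are $c_0=c_0(d,\lambda,r_0)>0$ and $L\ge1$ such that:
\begin{enumerate}[(i)]
\item $\{\dist(\cdot,\Omega_0)<c_0s\}\subset\Omega(s)$ for $0<s\le1$.
\item $w(x+h,t)\le w(x,t+L|h|)$ for $t\le\tau$ and $|h|\le1/L$. In particular $T\wedge\tau$ is $L$-Lipschitz.
\item $w(x,T(x)+\sigma)\ge c\sigma^2$ if $T(x)\le\tau$ and $0<\sigma\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B\subset\Omega_0$ be a ball of radius $r_0$, and let $B'$ be the concentric ball of volume $(1+\lambda\psi(s))|B|$. The radial function $v$ that vanishes outside $B'$ and solves $\Delta v=\chi_{B'}-(1+\lambda\psi(s))\chi_B$ is positive in $B'$. Since $\Delta w(s)\le\Delta v$ in $B'$, we get $B'\subset\Omega(s)$.

(ii) Let $h\neq0$ be small and $s_0=2|h|/c_0$, so that $\Omega_0-h\subset\Omega(s_0)$. We use Lemma~\ref{lem:slack} with $S=T(\cdot+h)$, $\bar S=(T-s_0)_+$ and $\eps=2(|h|\Lip n_0+\Lambda s_0)$. The functions $v=w(\cdot+h,t)$ and $\bar v=w(\varphi(t)+s_0)-w(s_0)\ge0$ satisfy
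\[
\Delta v\ge F_S(t)-|h|\Lip n_0,\qquad\Delta\bar v\le F_{\bar S}(\varphi(t))+\Lambda s_0.
\]
Suppose that $\xi(t)\le\eps/(2\Lambda)$. Then $v-(1-\eps)\bar v$ is subharmonic in the bounded open set $\{S<t\}=\{v>0\}$. Hence $v\le\bar v$, and so $\{S<t\}\subset\{\bar S<\varphi(t)\}$. The same holds at all earlier times, so $\xi(t)=0$. By continuity $\xi=0$ on $[0,\tau]$. Thus $v\le\bar v$ for all $t\le\tau$, which gives (ii).

(iii) We use (ii) on the interval $[0,\tau+2]$. Let $T(x)<t\le\tau+1$, and let $r\le r_0$ be small. We claim that $\sup_{B_{2r}(x)}w(t+r)\ge cr^2$. If $B_r(x)$ does not meet $\Omega_0$, this is Lemma~\ref{lem:basic}(iii). Otherwise $B_{2r}(x)$ contains a point $y$ of a ball $B\subset\Omega_0$ of radius $r_0$, with $\dist(y,\partial B)\ge r$. Since $-\Delta w(r)\ge\lambda\psi(r)$ in $B$, we get $w(y,r)\ge\lambda\psi(r)rr_0/(2d)$, and the claim follows. Now (ii) gives $w(x,t+r+2Lr)\ge cr^2$, and we let $t\downarrow T(x)$.
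\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $L$ be given by Lemma~\ref{lem:lip} on $[0,\tau+2]$. In Steps 1--3 we assume that $E_D(t_0)\le\delta$ for some $t_0\le\tau$, where $\delta\ge L^2D$ is small. The constants will not depend on $\delta$ or $t_0$.

Step 1. The errors. By \eqref{eq:nu} and Lemma~\ref{lem:ahead}, for $t\le t_0$,
\begin{equation}\label{eq:errors}
\nu(t)\le C\delta^2\quad\text{a.e.},\qquad Y(t)\le C\delta^4\quad\text{on }\{T\ge t-\delta\}.
\end{equation}
We set $\xi_0=C_1\delta^2$, with $C_1$ large, and then $\eps=C_2(\mu+\delta^2)$, with $C_2$ so large that $\eps\ge2(\mu+\nu)$ and $\eps\ge8\Lambda\xi_0$. Let $\varphi$ be as in Lemma~\ref{lem:slack}, and choose $C_3$ with $A\eps(1+\tau)+2\xi_0\le C_3(\mu+\delta^2)$. We assume for now that
\begin{equation}\label{eq:small}
C_3(\mu+\delta^2)\le\delta/2.
\end{equation}

Step 2. Outer bound. Take $(S,\bar S)=(T_D,T)$, and suppose that $t\le t_0$ and $\xi(t)\le\eps/(2\Lambda)$. By \eqref{eq:approx} and Lemma~\ref{lem:slack}, the function $\tilde w(t)-(1-\eps)w(\varphi(t))$ is subharmonic in $\Omega_D(t)$. It is nonpositive on the boundary, hence inside. So $w_D(t)\le Y(t)\le C\delta^4$ on $\{T\ge\varphi(t)\}$.

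If $T(x)\ge\varphi(t)+\xi_0$, the ball $B_{\xi_0/L}(x)$ lies in $\{T\ge\varphi(t)\}$, and so it does not meet $\Omega_0$. For $C_1$ large, Lemma~\ref{lem:basic}(iii) gives $x\notin\Omega_D(t)$. Thus $\Omega_D(t)\subset\Omega(\varphi(t)+\xi_0)$. The same holds at earlier times, so $\xi(t)\le\xi_0\le\eps/(4\Lambda)$. By continuity this bound holds on all of $[0,t_0]$. Therefore
\[
T\wedge t_0\le T_D\wedge t_0+A\eps(1+\tau)+\xi_0.
\]

Step 3. Inner bound. Take $(S,\bar S)=(T,T_D)$, and suppose that $\varphi(t)\le t_0$ and $\xi(t)\le\eps/(2\Lambda)$. Now $w(t)-(1-\eps)\tilde w(\varphi(t))$ is subharmonic in $\Omega(t)$. On the boundary we have $T\ge t\ge\varphi(t)-\delta$ by \eqref{eq:small}, so this function is at most $C\delta^4$ there by \eqref{eq:errors}. Hence
\[
w(t)\le w_D(\varphi(t))+C\delta^4.
\]
For $C_1$ large, Lemma~\ref{lem:lip}(iii) gives $\{T<t-\xi_0\}\subset\Omega_D(\varphi(t))$. The same holds at earlier times, and $\varphi'\le2$, so $\xi(t)\le2\xi_0\le\eps/(4\Lambda)$. By continuity this bound holds whenever $\varphi(t)\le t_0$. Therefore
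\[
T_D\wedge t_0\le T\wedge t_0+A\eps(1+\tau)+2\xi_0,
\]
an inequality which is trivial if $t_0<\varphi(0)$.

Step 4. Proof of \eqref{eq:rate}. We have shown that $E_D(t_0)\le\delta$ implies $E_D(t_0)\le C_3(\mu+\delta^2)\le\delta/2$. Choose $\delta=L^2D+4C_3\mu$. If $\delta\le c$, then \eqref{eq:small} and the other smallness conditions hold. Since $E_D$ is continuous and $E_D(0)=0$, we conclude that
\[
E_D(\tau)\le C_3(\mu+\delta^2)\le C(\mu+D^2).
\]
If $\delta>c$, then $D^2+\mu\ge1/C$, and \eqref{eq:rate} follows from $E_D(\tau)\le\tau$.

Step 5. The Hausdorff distance. Suppose that all points of $\Gamma(t)$ are regular; constants may now depend on $\Omega(t)$. By Propositions~\ref{prop:haus} and \ref{prop:local}(i), the domains $\Omega(s)$ are uniformly $C^{1,\gamma}$ for $s$ near $t$. For $s'<s$ near $t$, the function $w(s)-w(s')$ vanishes on $\Gamma(s)$, and its Laplacian is at least $-\Lambda(s-s')$. We compare it with the solution of the corresponding Dirichlet problem in $\Omega(s)$. The global gradient estimate \cite[Theorems 8.33 and 8.34]{GT} gives
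\[
w(s)-w(s')\le C(s-s')\dist(\cdot,\Gamma(s)).
\]
For $y\in\Gamma(s')$ the left-hand side equals $w(y,s)\ge c\dist(y,\Gamma(s))^2$. Hence $\dist(y,\Gamma(s))\le C(s-s')$, and the graphs $g_{0,s}$ are Lipschitz in $s$. With $\delta=E_D(t+1)$, the graph $g_{D,t}$ lies between $g_{0,t-\delta}$ and $g_{0,t+\delta}$. So $d_H(\Gamma_D(t),\Gamma(t))\le C\delta$ for small $D$.
\end{proof}

\subsection{Stability for all times: Proof of Theorem~\ref{thm:global}}
We now use Section~\ref{sec:deficit} with $a=\bar n-1>0$. Identity \eqref{eq:identity} becomes
\begin{equation}\label{eq:master}
\Delta(z_D-Y)=\rho_D-M(t)\rho_0-\nu,\qquad M(t):=\frac{\bar ne^{at}-1}a,
\end{equation}
and for $D=0$ it reads $\Delta z=\rho-M(t)\rho_0$. We have $M(0)=1$, $a\le M'/M\le\bar n$ and $e^{at}\le M(t)\le Ce^{at}$. We may assume that $0\in\Omega_0$. In this subsection constants depend only on $\Omega_0$ and $\bar n$.

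\begin{lemma}\label{lem:limitflow}
The ratio $z(t)/M(t)$ is nondecreasing in $t$. The function $T$ is finite and Lipschitz, and there are $L\ge1$ and $c>0$ such that
\[
|\nabla T(x)|\le\frac L{1+|x|},\qquad T(x)\le L\log(1+|x|),\qquad z(x,T(x)+\sigma)\ge c\sigma^2\quad\text{for }0<\sigma\le c.
\]
\end{lemma}

\begin{proof}
For $s<t$, the function $z(t)/M(t)-z(s)/M(s)$ has Laplacian $1/M(t)-1/M(s)<0$ in $\Omega(s)$, and it is nonnegative outside. This proves the first claim.

Let $\Phi$ be a similarity of ratio $k$ with $\Phi(\Omega_0)\subset\Omega(s)$. Define $t'$ by $M(t')=M(t)M(s)$, so that $t'\le t+\bar ns/a$. The function $f=z(t')-M(t)z(s)$ is nonnegative by the first claim. The function $v=k^2z(\Phi^{-1}\cdot,t)$ is positive exactly in $\Phi(\Omega(t))$, and there
\[
\Delta f=\rho(t')-M(t)\rho(s)\le1-M(t)\chi_{\Phi(\Omega_0)}=\Delta v.
\]
Hence $v\le f\le z(t')$, and $T\circ\Phi\le T+\bar ns/a$.

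By Lemma~\ref{lem:lip}(i), a translation by a small $h$ is allowed with $s=C|h|$. Thus $z(x+h,t)\le z(x,t+C|h|)$, and $T$ is finite and Lipschitz. If $|x|\ge1$ and $y$ is close to $x$, there is a linear similarity with $\Phi(x)=y$ and $\|\Phi-\mathrm{Id}\|\le|y-x|/|x|$. It is allowed with $s=C|y-x|/|x|$. This gives the bound on $\nabla T$, and integration from the origin gives the bound on $T$.

If $T(x)\le1$, the last claim follows from $z\ge w$ and Lemma~\ref{lem:lip}(iii). If $T(x)>1$ and $r\le1/L$, then $B_r(x)$ does not meet $\Omega_0$. For $t>T(x)$, \eqref{eq:nd} gives $\sup_{B_r(x)}z(t)\ge r^2/(4d)$, and so $z(x,t+Cr)\ge r^2/(4d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $K\ge1$ be a constant to be chosen, and put $\delta=KD^2$. We take $D$ so small that $\delta\le D$ and $\delta^{3/2}\le D^2$. We assume that $E_D(t)\le\delta$ for some $t>0$, and we show that $E_D(t)\le C_2D^2$, with $C_2$ independent of $K$ and $t$. Write $\hat T=T\wedge t$. By Lemma~\ref{lem:ahead},
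\begin{equation}\label{eq:Yglobal}
Y(t)\le CD^4\qquad\text{on }\{T\ge t\}.
\end{equation}

Step 1. We claim that, with $\omega=\alpha/(2L)$,
\begin{equation}\label{eq:nuglobal}
\nu(x,t)\le C_1D^2e^{at-(a+\omega)\hat T(x)}\qquad\text{for a.e.\ }x.
\end{equation}
Fix $x$, and put $R=1+|x|$ and $S=T_D(x)\wedge t$. We may assume that $S>0$. We have $|S-\hat T(x)|\le\delta$ and $R\ge e^{\hat T(x)/L}$. By \eqref{eq:nu} it is thus enough to prove that
\begin{equation}\label{eq:decay}
I_au(x,S)\le CD^2R^{-\alpha/2}.
\end{equation}
For all $y$ we have $T(x)-T(y)\le4LR^{-1/2}|x-y|$. For $|x-y|\le R/2$ this follows from the gradient bound, and otherwise from $T(x)\le L\log R\le2L\sqrt R$. So Lemma~\ref{lem:ahead} applies with $s=S$, $\delta'=\delta$ and $\ell=4LR^{-1/2}$, and \eqref{eq:refined} gives
\begin{equation}\label{eq:split}
I_au(x,S)\le C\int_0^{S\wedge4\delta}\sigma P(\sigma)\,d\sigma+CD^2R^{-2}.
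\end{equation}
As $P\le1$, this proves \eqref{eq:decay} for bounded $R$.

For large $R$ we use Lemma~\ref{lem:holder}. Fix a small $\sigma_0\le1/(4\bar n)$, and then a small $\kappa$ such that $|T-T(x)|\le\sigma_0$ on $B:=B_{4\kappa R}(x)$. This ball does not meet $\Omega_0$, and $T_D\ge S-\sigma_0-2\delta$ on it. Lemma~\ref{lem:ahead}, with $\delta'=\sigma_0+\delta$ and $\ell=L$, gives $u\le C(\sigma_0+D)\le\bar n/2$ on $B\times(0,S)$. Hence $n_D\ge\bar n/2$ there. Lemma~\ref{lem:holder} with $t_1=(S-\sigma_0-2\delta)_+$ now gives
\[
S-T_D(y)\le C(|y-x|/R)^\alpha\qquad\text{for }y\in B_{\kappa R}(x).
\]
It follows that $\dist(x,\Omega_D(S-\sigma))\ge cR\sigma^{1/\alpha}$ for $\sigma\le1$, and so $P(\sigma)\le\exp(-cR^2\sigma^{2/\alpha})$. The integral in \eqref{eq:split} is therefore at most $C\min(\delta^2,R^{-2\alpha})\le C\delta^{3/2}R^{-\alpha/2}$. This proves \eqref{eq:decay}.

Step 2. Outer bound. We dominate $\nu$ by a superposition of limit patches. Let $t'=t+C'D^2\le t+1$. Let $\pi$ be the measure on $[0,t']$ with density $C_1D^2(a+\omega)e^{at-(a+\omega)s}$ on $(0,t)$ and an atom of mass $C_1D^2e^{-\omega t}$ at $t'$. On $\Omega(t')$, the function $\int\rho(s)\,d\pi(s)$ equals the right-hand side of \eqref{eq:nuglobal}. Outside $\Omega(t')$ we have $\nu(t)\le C_1D^2\le1$. Hence
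\[
\nu(t)\le1-\rho(t')+\int\rho(s)\,d\pi(s).
\]
Since $\omega>0$, we also have $\int M\,d\pi\le CD^2M(t)$, with $C$ independent of $t$ and $C'$. We fix $C'$ so large that $M(t')\ge M(t)+\int M\,d\pi$. The function $f:=z(t')-\int z(s)\,d\pi(s)$ is then nonnegative, because $z/M$ is nondecreasing. By \eqref{eq:master}, in $\Omega_D(t)$,
\[
\Delta f\le\rho(t')-\int\rho(s)\,d\pi(s)-M(t)\rho_0\le1-\nu(t)-M(t)\rho_0=\Delta(z_D-Y)(t).
\]
The maximum principle gives $(z_D-Y)(t)\le f\le z(t')$. By \eqref{eq:Yglobal}, $w_D(t)\le CD^4$ on $\{T\ge t'\}$. On this set $\rho_0=0$ and $T_D\ge t-\delta$, so $\eta_D(t)\le\frac12$. If $T(x)\ge t'+Lr$, the set contains $B_r(x)$. For $r=CD^2$, \eqref{eq:nd} then gives $x\notin\Omega_D(t)$. Thus $\Omega_D(t)\subset\Omega(t+CD^2)$.

Step 3. Inner bound. In $\Omega(t)$ we have $\Delta(z-z_D+Y)(t)=1-\rho_D(t)+\nu(t)\ge0$. By the maximum principle and \eqref{eq:Yglobal}, $z(t)\le z_D(t)+CD^4$. Lemma~\ref{lem:limitflow} gives $\{T<t-CD^2\}\subset\Omega_D(t)$.

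Step 4. Conclusion. The function $E_D$ is nondecreasing, so both inclusions also hold at all earlier times. Hence $E_D(t)\le C_2D^2$. We choose $K=2C_2$ and then $D_0$ small. Since $E_D$ is continuous and $E_D(0)=0$, we obtain $E_D(t)\le C_2D^2$ for all $t>0$.
\end{proof}

\subsection{Lower bounds: Proof of Proposition~\ref{prop:sharp}}
Let $J_D(t):=\int(1-\rho_D(t))u(t)\,dx$ and $V(t):=|\Omega_D(t)|-|\Omega(t)|$. By \eqref{eq:mass},
\begin{equation}\label{eq:V}
V'=\int(m-1)(\rho_D-\rho)\,dx+\int(m-n_0)\rho\,dx+J_D.
\end{equation}
The volumes are Lipschitz on $[0,\tau]$, uniformly in $D$. We may assume that $E_D(\tau)\le\tau/2$, and then
\begin{equation}\label{eq:L1}
\|\rho_D(t)-\rho(t)\|_{L^1}\le CE_D(\tau)\qquad\text{for }t\le\tau/2.
\end{equation}

(i) Let $Z$ be a set with $|\Omega_0|\le|Z|\le C$, and let $0<\kappa\le1$. By the Riesz rearrangement inequality, $\int_{\R^d\setminus Z}e^{\kappa\Delta}\chi_Z$ is at least its value for the ball of the same volume, and hence at least $c\sqrt\kappa$. We apply this to $Z=\Omega_D(t-\sigma)$, and use $|\Omega_D(t)\setminus Z|\le C\sigma$. For $D\le t\le\tau$, Duhamel's formula gives
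\[
J_D(t)\ge\lambda e^{-\tau}\int_0^D\big(c\sqrt{D\sigma}-C\sigma\big)_+\,d\sigma\ge cD^2.
\]
For constant $n_0$, \eqref{eq:V} reads $V'=(n_0-1)V+J_D$, with $V(0)=0$. Therefore $V(t)\ge cD^2$ for $t\in[\tau/2,\tau]$ and small $D$. With \eqref{eq:L1} this gives $E_D(\tau)\ge cD^2$. If all points of $\Gamma(\tau)$ are regular, the graphs of Theorem~\ref{thm:conv}(ii) give $V(\tau)\le Cd_H(\Gamma_D(\tau),\Gamma(\tau))$, and the second claim follows.

(ii) For small $D$ and $t\le\tau$ we have $m(t)-n_0=D\int_0^te^{sD\Delta}\Delta n_0\,ds\ge cDt$ on $\Omega(\tau)$. We integrate \eqref{eq:V} over $(0,\tau/2)$, and use $J_D\ge0$ and \eqref{eq:L1}, to obtain $cD\le CE_D(\tau)$. \qed

\begin{thebibliography}{99}

\bibitem{B} I. Blank. Sharp results for the regularity and stability of the free boundary in the obstacle problem. \emph{Indiana Univ. Math. J.} 50 (2001), 1077--1112.

\bibitem{C77} L. A. Caffarelli. The regularity of free boundaries in higher dimensions. \emph{Acta Math.} 139 (1977), 155--184.

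\bibitem{C98} L. A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.} 4 (1998), 383--402.

\bibitem{CJK} C. Collins, M. Jacobs and I. Kim. Free boundary regularity for tumor growth with nutrients and diffusion. arXiv:2309.05971.

\bibitem{CKM} C. Collins, I. Kim and S. Munoz. Space-time geometry of Hele-Shaw flow. arXiv:2608.16509.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{JKT} M. Jacobs, I. Kim and J. Tong. Tumor growth with nutrients: regularity and stability. arXiv:2204.07572.

\bibitem{KL} I. Kim and J. Lelmi. Tumor growth with nutrients: stability of the tumor patches. arXiv:2211.17133.

\bibitem{MRS} B. Maury, A. Roudneff-Chupin and F. Santambrogio. Congestion-driven dendritic growth. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1575--1604.

\bibitem{M03} R. Monneau. On the number of singularities for the obstacle problem in two dimensions. \emph{J. Geom. Anal.} 13 (2003), 359--389.

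\bibitem{M09} R. Monneau. Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients. \emph{J. Fourier Anal. Appl.} 15 (2009), 279--335.

\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez. The Hele-Shaw asymptotics for mechanical models of tumor growth. \emph{Arch. Ration. Mech. Anal.} 212 (2014), 93--127.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva. \emph{Regularity of free boundaries in obstacle-type problems}. Graduate Studies in Mathematics 136, AMS, 2012.

\bibitem{SS} S. Serfaty and J. Serra. Quantitative stability of the free boundary in the obstacle problem. arXiv:1708.01490.

\bibitem{TZ} J. Tong and Y. P. Zhang. Convergence of free boundaries in the incompressible limit of tumor growth models. arXiv:2403.05804.

\bibitem{W} G. S. Weiss. A homogeneity improvement approach to the obstacle problem. \emph{Invent. Math.} 138 (1999), 23--50.

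\end{thebibliography}

\end{document}
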